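\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

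\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title[Vertex-primitive $s$-arc-transitive digraphs]{Vertex-primitive $s$-arc-transitive digraphs: the sharp bound for alternating and symmetric groups, and an absolute bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an almost simple group with alternating socle act primitively on the vertices and transitively on the $s$-arcs of a finite digraph. Chen, Chen, Giudici, Li, Praeger and Xia showed that $s\le2$, leaving open whether $s=2$ occurs. We prove that $s=1$. We also prove that $s$ is bounded by an absolute constant for all finite vertex-primitive $s$-arc-transitive digraphs other than directed cycles, which answers a question of Giudici, Li and Xia.
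\end{abstract}

\maketitle

\section{Introduction}

By a \emph{digraph} $\Gamma$ we mean a finite set of vertices carrying a nonempty, irreflexive and antisymmetric relation $\to$. Its \emph{$s$-arcs} are the sequences $v_0\to v_1\to\cdots\to v_s$. For $G\le\Aut(\Gamma)$, we call $\Gamma$ \emph{$(G,s)$-arc-transitive} when the $s$-arcs form a single $G$-orbit, and \emph{$G$-vertex-primitive} when $G$ is primitive on the vertices. The group is dropped from these terms when it is $\Aut(\Gamma)$.

Praeger~\cite{Praeger} showed that $s$-arc-transitive digraphs of every valency exist for every $s$. Vertex-primitive examples are much harder to find. Apart from directed cycles, the first ones with $s=2$ are due to Giudici, Li and Xia~\cite{GLX2017}, who posed the following problem.

\begin{que}\label{que}
Does some constant bound $s$ for all vertex-primitive $s$-arc-transitive digraphs other than directed cycles?
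\end{que}

Giudici and Xia~\cite[Corollary~1.6]{GX} proved that any bound which holds when $\Aut(\Gamma)$ is almost simple holds in general. The bound $s\le2$ has since been obtained for linear groups~\cite{GLX}, symplectic groups~\cite{CGP2} and exceptional groups of Lie type~\cite{CGP1,CY,YC}. To our knowledge no bound was known for unitary or orthogonal groups. For alternating groups, work of Pan, Wu and Yin~\cite{PWY} was completed in~\cite{six} as follows.

\begin{thm}[Chen--Chen--Giudici--Li--Praeger--Xia]\label{old}
Suppose that $G$ is almost simple with socle $\A_n$, and that $\Gamma$ is a $G$-vertex-primitive $(G,s)$-arc-transitive digraph with $s\ge2$. Then $s=2$, and a vertex stabiliser is a primitive group of degree $n$ which either has socle $\Sp_4(2^f)$ or $\POm_8^+(q)$, or has diagonal type. In the latter case its socle is not $\A_m^k$ with $k\ge3$.
\end{thm}

Whether any such digraph exists was left open in~\cite[Remark~1.4]{six}. Our first result shows that none does.

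\begin{thm}\label{main}
If $G$ is almost simple with socle $\A_n$ and $\Gamma$ is a $G$-vertex-primitive $(G,s)$-arc-transitive digraph, then $s=1$.
\end{thm}

Our second result has no hypothesis on the group, and answers Question~\ref{que}.

\begin{thm}\label{absolute}
There is an absolute constant $s_0$ such that every vertex-primitive $s$-arc-transitive digraph other than a directed cycle satisfies $s\le s_0$.
\end{thm}

\begin{rem}
Theorem~\ref{main} is best possible, since there are infinitely many examples with $s=1$; see~\cite[Remark~1.4]{six}. The constant produced by our proof of Theorem~\ref{absolute} is very large, and we do not decide whether one can take $s_0=2$.
\end{rem}

Section~\ref{prelim} collects the tools. Sections~\ref{easy}--\ref{AS} treat the maximal subgroups of $\A_n$ and $\Sy_n$. They use some lemmas of~\cite{six}, but not Theorem~\ref{old} itself, and in the hardest cases the obstruction is the sign of a permutation. Section~\ref{Lie} deals with the other simple groups. In particular, it bounds $s$ for simple groups of bounded rank without assuming primitivity. The two theorems are deduced in Section~\ref{end}.

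\section{Notation and Preliminaries}\label{prelim}

We write $\Pi(X)$ for the set of primes dividing $|X|$, and $m_r$ for the largest power of the prime $r$ dividing $m$. Legendre's formula gives $(k!)_r\le r^{(k-1)/(r-1)}$. Primitive prime divisors are supplied by Zsigmondy's theorem, and facts about small simple groups come from~\cite{Atlas}.

\begin{hyp}\label{hyp}
The group $G$ is almost simple, and $\Gamma$ is a connected $(G,s)$-arc-transitive digraph of valency $d$ with $s\ge2$. Fix a $2$-arc $u\to v\to w$ and $g\in G$ with $(u,v)^g=(v,w)$. Put $H=G_v$, $A=G_{uv}$ and $B=G_{vw}=A^g$.
\end{hyp}

Here $d=|H:A|\ge2$, as $G$ is not cyclic, and $d^s$ divides $|H|$. Reversing all arcs interchanges $A$ with $B$ and $g$ with $g^{-1}$. We use this symmetry freely.

\begin{lem}[{\cite[Lemmas~2.11 and~2.14]{GLX}}]\label{basic}
Under Hypothesis~$\ref{hyp}$ we have $H=AB$, so that $|H|$ divides $|A|^2$. Moreover, $g$ normalises no nontrivial normal subgroup of $H$.
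\end{lem}

\begin{lem}\label{const}
Let $H=AB$, and let $x$ and $y$ be points of $H$-sets, fixed by $A$ and $B$ respectively. Then the pairs $(x,y^h)$ with $h\in H$ form a single $A$-orbit. In particular:
\begin{enumerate}[{\rm(a)}]
\item if $y\in x^H$, then $H$ fixes $x$;
\item if $\cX$ and $\cY$ are subsets of an $H$-set, invariant under $A$ and $B$ respectively, then $|\cX\cap\cY^h|$ is independent of $h\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
If $h=ba$ with $b\in B$ and $a\in A$, then $(x,y^h)=(x,y)^a$.
\end{proof}

Part~(a) of the next lemma is~\cite[Lemma~2.7]{six}, and the rest is contained in~\cite[Lemmas~2.5--2.7]{GLX}.

\begin{lem}\label{fact}
Let $X=YZ$ be a group factorisation.
\begin{enumerate}[{\rm(a)}]
\item If $X=\A_k$ or $\Sy_k$ with $k\ge3$, then $Y$ or $Z$ is transitive.
\item If $X=\A_k$ or $\Sy_k$ with $k\ge7$, and $Y$ and $Z$ have the same insoluble composition factors, then both contain $\A_k$.
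\item Let $X$ be almost simple with socle $\PSL_k(p)$, where $k\ge3$ and $p$ is prime. If every prime in $\Pi(X)$ not dividing $p(p-1)$ lies in $\Pi(Y)\cap\Pi(Z)$, then $Y$ or $Z$ contains the socle.
\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Corollary~3.4]{GLX}}]\label{homAS}
Suppose that Hypothesis~$\ref{hyp}$ holds with $H$ almost simple. Then $s=2$, the group $A$ is almost simple, and $(\Soc(H),\Soc(A))$ is $(\A_6,\A_5)$, $(\M_{12},\M_{11})$, $(\Sp_4(q),\Sp_2(q^2))$ with $q\ge4$ even, or $(\POm_8^+(q),\Omega_7(q))$.
\end{lem}

\begin{lem}\label{simple}
Let $T$ be a nonabelian simple group.
\begin{enumerate}[{\rm(a)}]
\item We have $|\Out(T)|_r<|T|_r$ for all $r\in\Pi(T)$. The largest prime in $\Pi(T)$ is at least $5$ and does not divide $|\Out(T)|$.
\item If $K$ is a conjugacy class of $\Aut(T)$, then $K\cup K^{-1}$ contains no coset of $T$.
\end{enumerate}
\end{lem}

For the first assertion of~(a) see~\cite{LNTT} or~\cite[Lemma~3.8]{BY}. The second follows from the order formulae and Zsigmondy's theorem. Part~(b) is a case of the theorem of Beltr\'an and Felipe~\cite{BF} that a normal subgroup with a coset inside $K\cup K^{-1}$ is soluble.

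The next result is read off from~\cite[Corollary~5 and Table~10.7]{LPS2000}; see also~\cite[Table~2]{BC}.

\begin{thm}[Liebeck--Praeger--Saxl]\label{LPS}
Let $T$ be a nonabelian simple group, let $p=\max\Pi(T)$, and let $X<T$ with $\Pi(X)=\Pi(T)$. Let $X^\circ$ be generated by the $p$-elements of $X$. Then, up to isomorphism of pairs, $(T,X^\circ)$ is one of:
\begin{enumerate}[{\rm(a)}]
\item $(\A_m,\A_\ell)$ with $p\le\ell<m$, naturally embedded;
\item $(\Sp_{2m}(q),\Omega_{2m}^-(q))$ with $q$ even, $(\Omega_{2m+1}(q),\Omega_{2m}^-(q))$ with $q$ odd, or $(\POm_{2m}^+(q),\Omega_{2m-1}(q))$, naturally embedded and with $m$ even;
\item a pair in Table~$\ref{tab}$.
\end{enumerate}
In particular, $X$ has exactly one composition factor $S(X)$ of order divisible by $p$, and $\Pi(S(X))=\Pi(T)$.
\end{thm}

\begin{table}[ht]
\caption{The pairs in Theorem~\ref{LPS}(c)}\label{tab}
\begin{tabular}{ll|ll}
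\hline
$T$&$X^\circ$&$T$&$X^\circ$\\
\hline
$\PSL_6(2)$&$\PSL_5(2)$, $2^5{:}\PSL_5(2)$&$\PSU_3(3)$&$\PSL_2(7)$\\
$\PSU_4(2)$&$\A_5$, $2^4{:}\A_5$, $\A_6$&$\PSU_3(5)$, $\PSp_4(7)$&$\A_7$\\
$\PSU_4(3)$&$\PSL_3(4)$, $\A_7$&$\PSU_5(2)$, $\M_{11}$&$\PSL_2(11)$\\
$\Sp_6(2)$&$\A_7$, $\A_8$&$\PSU_6(2)$, HS, McL&$\M_{22}$\\
$\Omega_8^+(2)$&$\A_7$, $\A_8$, $\A_9$, $2^6{:}\A_7$, $2^6{:}\A_8$&$\M_{24}$, $\mathrm{Co}_2$, $\mathrm{Co}_3$&$\M_{23}$\\
$\M_{12}$&$\M_{11}$, $\PSL_2(11)$&$\mathrm G_2(3)$&$\PSL_2(13)$\\
${}^2\mathrm F_4(2)'$&$\PSL_2(25)$&&\\
\hline
\end{tabular}
\end{table}

We need two consequences. With $p$ as above, let $\cP(X)$ be the set of subgroups of $X$ of order $p$.

\begin{lem}\label{vary}
Let $X$ and $Y$ be proper subgroups of a nonabelian simple group $T$, with $\Pi(X)=\Pi(Y)=\Pi(T)$ and $S(X)\cong S(Y)$. Then for some $\alpha\in\Aut(T)$ the number $|\cP(X)\cap\cP(Y^{\alpha t})|$ varies with $t\in T$. One may take $\alpha=1$ if $X^\circ$ and $Y^\circ$ are conjugate in $T$, and in particular if $T=\A_m$ with $m\ne6$.
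\end{lem}

\begin{proof}
Suppose that $X^\circ\le Y^\alpha$. If the number were constant, then every member of $\cP(X)$ would lie in the core of $Y^\alpha$, which is trivial. The same argument applies if $(Y^\circ)^\alpha\le X$. By Theorem~\ref{LPS} and~\cite{Atlas,BHR}, one of these inclusions holds for some $\alpha$ unless $(T,S(X))$ is
\[
(\PSU_4(2),\A_5),\quad(\Omega_8^+(2),\A_7),\quad(\Omega_8^+(2),\A_8)\quad\text{or}\quad(\M_{12},\PSL_2(11)).
\]
In these cases $|T|_p=p$, so the average of our number over $t\in T$ is $|\cP(X)||\cP(Y)|/|\cP(T)|$. Here $|\cP(X)|_3=|\cP(Y)|_3=3$, while $|\cP(T)|_3$ is $81$, $81$, $81$ or $27$ respectively. Thus the average is not an integer.
\end{proof}

\begin{lem}\label{c0}
There is an integer $c_0\ge5$ such that $|T:X|^{c_0}$ does not divide $|T|$ for any simple group $T$ of Lie type and any $X<T$.
\end{lem}

\begin{proof}
We may assume that $X$ is maximal and $\Pi(X)=\Pi(T)$, and we may ignore finitely many groups $T$. So we are in Theorem~\ref{LPS}(b) with $(m,q)\ne(6,2)$. If $m=2$, then $q$ divides $|T:X|$ but $q^5$ does not divide $|T|$. If $m\ge4$, then a primitive prime divisor $r$ of $q^m-1$ satisfies $|T|_r=(q^m-1)_r^2=|T:X|_r^2$.
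\end{proof}

Our last preliminary lemma concerns signs.

\begin{lem}\label{sign}
\begin{enumerate}[{\rm(a)}]
\item A $2$-subgroup of $\Sy_n$ centralising an odd permutation $c$ stabilises a cycle of $c$ of even length, and induces a cyclic group on it.
\item If $Q\le\Sy_n$ is semiregular, has noncyclic Sylow $2$-subgroups and has an even number of orbits, then $\N_{\Sy_n}(Q)\le\A_n$.
\item If the Sylow $2$-subgroups of a nonabelian simple group $T$ are not dihedral, then every automorphism of $T$ is an even permutation of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For some even $\ell$, the number of $\ell$-cycles of $c$ is odd. The $2$-group stabilises one of them and acts on it by powers of $c$.

(b) By~(a), the centraliser of $Q$ lies in $\A_n$. Identify each orbit with $Q$. An element of the normaliser is the product of an element of the centraliser and a permutation acting on every orbit as one and the same automorphism of $Q$. The latter is even, since the number of orbits is even.

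(c) It suffices to consider an automorphism $\alpha$ of $2$-power order. It normalises a Sylow $2$-subgroup $P$ of $T$ and a maximal subgroup $Q$ of $P$. A Sylow $2$-subgroup of a nonabelian simple group with a cyclic maximal subgroup is dihedral or semidihedral. So if $Q$ is cyclic, then $P$ is semidihedral, and we replace $Q$ by the unique dihedral maximal subgroup of $P$. Now apply~(b) to $Q$, acting on $T$ by right multiplication.
\end{proof}

\section{Intransitive, imprimitive and affine stabilisers}\label{easy}

Sections~\ref{easy}--\ref{AS} derive a contradiction from the following hypothesis, which is assumed throughout them.

\begin{hyp}\label{alt}
Hypothesis~\ref{hyp} holds, $G$ is $\A_n$ or $\Sy_n$ acting on a set $\Omega$ of size $n\ge14$, and $H$ is maximal in $G$.
\end{hyp}

By the O'Nan--Scott Theorem (see~\cite[Theorem~2.4]{six}), $H$ is the stabiliser of a subset or of a uniform partition of $\Omega$, or else $H$ is primitive on $\Omega$ and has one of the following types:
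\begin{itemize}
\item \emph{affine}: $H=\AGL_k(p)\cap G$ and $n=p^k$;
\item \emph{product action}: $H=(\Sy_m\wr\Sy_k)\cap G$ and $n=m^k$, with $m\ge5$ and $k\ge2$;
\item \emph{diagonal}: $H=(T^k.(\Out(T)\times\Sy_k))\cap G$ and $n=|T|^{k-1}$, with $T$ nonabelian simple and $k\ge2$;
\item \emph{almost simple}.
\end{itemize}

\begin{lem}\label{prim}
The group $H$ is primitive on $\Omega$.
\end{lem}

\begin{proof}
Two subsets of $\Omega$ of equal size are interchanged by some even permutation, whereas no element of $G$ interchanges $u$ and $v$. Hence $H$ is transitive.

Suppose that the vertices are the partitions of $\Omega$ into $k$ blocks of size $m$, where $k,m\ge2$. Then $H$ induces $\Sy_k$ on the blocks of $v$. Form a bipartite multigraph $\Sigma$ on the blocks of $u$ and the blocks of $v$, in which each point of $\Omega$ is an edge joining the two blocks that contain it. As $\Sigma$ is regular, each component has equally many vertices on either side. The components therefore give an $A$-invariant partition of the set of blocks of $v$, and those of $\Sigma^g$ give a $B$-invariant partition of the same shape. By Lemma~\ref{const}(a) these partitions are trivial. Since $u\ne v$, it follows that $\Sigma$ is connected. In particular no edge has multiplicity $m$.

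Suppose that an edge has multiplicity $a$ with $1<a<m$. Let $\cX$ consist of the $a$-sets that are intersections of a block of $u$ with a block of $v$, and put $\cY=\cX^g$. Choose $h\in H$ so that $\cX$ and $\cY^h$ have a common member, inside the block $\Delta$ of $v$, say. As $x$ runs over $\mathrm{Alt}(\Delta)$, the average number of members of $\cX\cap\cY^{hx}$ inside $\Delta$ is at most $\lfloor m/a\rfloor^2/\binom ma<1$. The members outside $\Delta$ do not change, so this contradicts Lemma~\ref{const}(b).

Thus $\Sigma$ is a simple graph, and $A$ is faithful on its vertices. The kernel $K$ of $A$ on the blocks of $v$ therefore embeds in $\Sy_k$. As $|H|$ divides $|A|^2$, we see that $(m!)^k$ divides $2|K|^2k!$. Hence $(m!)_2^k\le2^{3k-2}$, and so $m\le3$. If $m=3$, then $3$ divides $|K|$, so three blocks of $u$ have the same neighbours. Then $\Sigma=K_{3,3}$ and $n=9$, a contradiction. If $m=2$, then $\Sigma$ is a cycle and $|A|\le2k$. This gives $2^{k-1}k!\le4k^2$, which is false for $k\ge7$.
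\end{proof}

\begin{lem}\label{affine}
The group $H$ is not affine.
\end{lem}

\begin{proof}
Suppose otherwise, let $V$ be the translation subgroup, and use bars for images in $\GL_k(p)$. If $k=1$, then $V$ is the Sylow $p$-subgroup of both $A$ and $B$, contrary to Lemma~\ref{basic}. So $k\ge2$, and $\SL_k(p)$ is quasisimple as $p^k\ge14$.

We claim that $\overline A$ or $\overline B$ contains $\SL_k(p)$. For $k\ge3$ this follows from Lemma~\ref{fact}(c). For $k=2$ we may assume that $p$ divides $|\overline A|$. If the claim fails, then $\overline A$ fixes a $1$-space, so $A/O_p(A)$ is abelian of exponent dividing $p-1$. The same then holds for $B$, so $\overline B$ also fixes a $1$-space, contrary to Lemma~\ref{const}(a).

Since $A\cong B$, both $\overline A$ and $\overline B$ contain $\SL_k(p)$. If $V\le A$, then $V^g\le O_p(B)\le V$, contrary to Lemma~\ref{basic}. So $A\cap V=1$, and likewise $B\cap V=1$. As $(k,p)\ne(3,2)$, we have $H^1(\SL_k(p),V)=0$ by~\cite{Bell}. The normal subgroup $\SL_k(p)$ of $A$ therefore fixes a unique point of $\Omega$, which $A$ must fix. Similarly $B$ fixes a point, contrary to Lemma~\ref{const}(a).
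\end{proof}

\section{Stabilisers of product action and diagonal type}\label{diag}

In this section $H$ has product action or diagonal type. Write $N=\Soc(H)=T_1\times\cdots\times T_k$ with $T_i\cong T$, where $T=\A_m$ in the product action case. The group induced by $H$ on the factors contains $\A_k$. For diagonal type with $k=2$ we identify $\Omega$ with $T$. The pairs $(x,y)\in\Aut(T)^2$ with $xT=yT$ then act by $t\mapsto x^{-1}ty$, and the inversion map $\sigma$ interchanges the two coordinates.

\begin{lem}\label{strip}
If $k=2$, then $A$ has no normal subgroup isomorphic to $T$.
\end{lem}

\begin{proof}
Let $D$ be such a subgroup. Since $H/N$ is soluble, each of $D$ and $D^g$ is $T_1$, $T_2$ or a subgroup $D_\alpha=\{(t,t^\alpha)\mid t\in T\}$ with $\alpha\in\Aut(T)$.

Suppose that $D=D_\alpha$ and $D^g=D_\beta$. Conjugating the pair $(D_\alpha,D_\beta)$ by an element of $\Aut(T)\wr\Sy_2$ replaces $\beta\alpha^{-1}$ by a conjugate of itself or of its inverse. By Lemma~\ref{const}, the pairs $(D_\alpha,D_{t\beta})$ with $t\in T$ are all conjugate. The coset $T\beta\alpha^{-1}$ then contradicts Lemma~\ref{simple}(b).

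Next, $D_\alpha$ and $T_i$ are not conjugate in $\Sy_n$. In product action $D_\alpha$ has at most two orbits and $T_i$ has $m$. In diagonal action $T_i$ is transitive, whereas transitivity of $D_\alpha$ would make $T\alpha^{-1}$ a single $T$-class.

So $D$ and $D^g$ both belong to $\{T_1,T_2\}$, and $H=AB$ normalises $T_1$. Being primitive, $H$ has diagonal type. Then $N=D\,\C_{\Sy_n}(D)=D^g\,\C_{\Sy_n}(D^g)=N^g$, contrary to Lemma~\ref{basic}.
\end{proof}

The counting in the next proof adapts that of~\cite[Lemma~3.5]{GLX} and~\cite[Lemma~4.4]{six}.

\begin{lem}\label{trans}
The group $H$ is not transitive on $\{T_1,\dots,T_k\}$.
\end{lem}

\begin{proof}
Suppose that it is. By Lemma~\ref{fact}(a), or trivially if $k=2$, we may assume that $A$ is transitive on the factors. Let $X_i$ and $Y_i$ be the projections of $A\cap N$ and $B\cap N$ to $T_i$. The $X_i$ are conjugate under $A$. Put $R=(A\cap N)^g$, a normal subgroup of $B$. Since $|H|$ divides $|A|^2$,
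\begin{equation}\label{div}
|N|\ \text{ divides }\ |A\cap N|^2\,|H/N|.
\end{equation}
Now $|H/N|$ divides $2^kk!$ or $|\Out(T)|\,k!$, so $|H/N|_r<|N|_r$ for all $r\in\Pi(T)$ by Lemma~\ref{simple}(a). Hence $\Pi(X_i)=\Pi(T)$. For $p=\max\Pi(T)$ we have $|H/N|_p<p^{k/4}$, and so
\begin{equation}\label{big}
|R|_p=|A\cap N|_p>|T|_p^{3k/8}>|H/N|_p.
\end{equation}
In particular $p$ divides $|R\cap N|$.

\medskip\noindent\emph{Case 1: $X_i=T_i$.}
By Scott's Lemma~\cite[Theorem~4.16]{PS}, $A\cap N\cong T^f$ is a product of diagonal subgroups whose supports form a block system for $A$. So $f$ divides $k$, and~\eqref{big} gives $f=k$ or $k/2$. Also $R$ is minimal normal in $B$, whence $R\le N$. Lemma~\ref{basic} excludes $f=k$, and Lemma~\ref{strip} then gives $k\ge4$. Thus $A$ preserves a perfect matching of $\{1,\dots,k\}$.

The $k/2$ simple factors of $R$ commute and are conjugate in $B$. So their supports are disjoint and have a common size, which is $1$ or $2$. If it is $2$, then $B$ also preserves a perfect matching, contrary to Lemma~\ref{const}(a). If it is $1$, then $B$ fixes a $(k/2)$-subset. Some images of this subset under $\A_k$ contain an edge of the matching and others do not, contrary to Lemma~\ref{const}.

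\medskip\noindent\emph{Case 2: $X_i\ne T_i$.}
Every composition factor of $A\cap N$ of order divisible by $p$ is isomorphic to $S=S(X_1)$. Thus $S$ is a composition factor of $R\cap N$, hence of $B\cap N$, hence of some $Y_j$. It follows that $Y_j\ne T_j$, $\Pi(Y_j)=\Pi(T)$ and $S(Y_j)\cong S$. Applying Lemma~\ref{const}(b) to $\bigcup_i\cP(X_i)$ and $\bigcup_i\cP(Y_i)$, we find that for every $i$ and every $h\in\N_H(T_i)$,
\begin{equation}\label{indep}
|\cP(X_i)\cap\cP(Y_i^{ht})|\ \text{ is independent of }t\in T_i.
\end{equation}
By Lemma~\ref{vary}, $T$ is not $\A_m$ with $m\ne6$, and $\N_H(T_j)$ does not induce all of $\Aut(T_j)$.

In diagonal type, an automorphism of $T$ acts coordinatewise on $\Omega=T^{k-1}$. This permutation is even if $k\ge3$, because $|T|$ is even. It is also even if $k=2$ and $T\ne\A_6$, by Lemma~\ref{sign}(c), since no other group $T$ in Theorem~\ref{LPS} has dihedral Sylow $2$-subgroups. We conclude that $T=\A_6$ in both types, and that $k=2$ in diagonal type.

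Now $X_i\cong\A_5$, so $A\cap N$ is minimal normal in $A$ by Scott's Lemma, and again $R\le N$. Whenever $R$ projects nontrivially to $T_i$, its projection is $Y_i\cong\A_5$. By~\eqref{indep} and Lemma~\ref{vary}, such a $Y_i$ is not conjugate to $X_i$ in $T_i$.

In product action, it follows that one of $A\cap N$ and $R$ has all its nontrivial projections transitive on six points, while every projection of the other fixes a point. Exactly one of these two conjugate groups then fixes a point of $\Omega$, which is absurd.

In diagonal type, $3$-parts in~\eqref{div} give $A\cap N=X_1\times X_2$. So $R=Y_1\times Y_2=(A\cap N)^x$ for some $x\in T^2.\Out(T)$. By Lemma~\ref{const}(a) we have $x\notin H$, so $G=\A_n$ and $x$ is odd. Thus $gx^{-1}$ is odd and normalises $X_1\times X_2$. Multiplying by an element of $A$ if necessary, we obtain an odd permutation normalising $X_1$. But $X_1$ is semiregular with six orbits, contrary to Lemma~\ref{sign}(b).
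\end{proof}

\begin{lem}\label{nodiag}
The group $H$ has neither product action type nor diagonal type.
\end{lem}

\begin{proof}
Suppose otherwise. By Lemma~\ref{trans} and primitivity, $H=T^2.\Out(T)$ has diagonal type, $G=\A_n$, and $\sigma$ is odd. By~\cite[Lemma~3.3]{six}, this forces $T$ to be $\A_7$, $\M_{11}$, $\PSL_3(q)$ with $q\equiv3\pmod4$, or $\PSU_3(q)$ with $q\equiv1\pmod4$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $Q\le T$ has even index and noncyclic Sylow $2$-subgroups, and $\alpha\in\Aut(T)$, then $Q\times1$ and $1\times Q^\alpha$ are not conjugate in $G$.
\end{itemize}
Indeed, they are conjugate by the odd permutation $\sigma(\alpha,\alpha)$, and Lemma~\ref{sign}(b) applies.

Let $A^{(i)}$ and $B^{(i)}$ be the projections of $A$ and $B$ to the $i$th copy of $\Aut(T)$, so that $\Aut(T)=A^{(i)}B^{(i)}$. If $A^{(i)}\ge T$, then $A\cap N$ contains $T_i$ or equals some $D_\alpha$, contrary to Lemma~\ref{strip}. The same holds for $B$, so all four projections are core-free.

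By~\cite[Theorem~A]{LPS1990} and~\cite{LPS1996}, in a core-free factorisation of $\Aut(\PSL_3(q))$ with $q\equiv3\pmod4$, one factor normalises a maximal parabolic subgroup of $T$. For $\PSU_3(q)$ with $q\equiv1\pmod4$, such a factorisation requires $q=5$, with one factor normalising a Borel subgroup and the other an $\A_7$.

For $T=\PSL_3(q)$ let $r$ be a primitive prime divisor of $q^3-1$ not dividing $|\Out(T)|$. Let $r=7$ for $\PSU_3(5)$ and $\A_7$, and $r=11$ for $\M_{11}$. Then $r$ divides exactly one of $|A^{(i)}|$ and $|B^{(i)}|$. For $\A_7$ this holds because core-free transitive subgroups of $\Sy_7$ have order prime to $5$. For $\M_{11}$ it holds by Lemma~\ref{const}(a), because proper subgroups of order divisible by $11$ lie in conjugates of one $\PSL_2(11)$. As $r$ divides $|A|=|B|$, we may number the coordinates so that $r$ divides $|A^{(1)}|$ and $|B^{(2)}|$, but not $|A^{(2)}|$ or $|B^{(1)}|$.

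If $T=\PSL_3(q)$, then $A^{(2)}$ and $B^{(1)}$ lie in $\mathrm{P\Gamma L}_3(q)$. If $T=\PSU_3(5)$, then $A^{(1)}$ and $B^{(2)}$ have images of order at most $2$ in $\Out(T)=\Sy_3$. In both cases $H/N\ne(AN/N)(BN/N)$, a contradiction.

Let $T=\M_{11}$. If one of $A^{(1)}$ and $B^{(2)}$ is $\PSL_2(11)$, consider the subgroups of $A$ and $B$ generated by their $11$-elements. We see that both are $\PSL_2(11)$ and that $(A^{(1)}\times1)^g=1\times B^{(2)}$, contrary to~$(*)$. So both have odd order. Then $g$ maps a Sylow $2$-subgroup $1\times P$ of $A$ to $P_1\times1$, where $P$ and $P_1$ are Sylow $2$-subgroups of $T$. These are semidihedral of order $16$, and their characteristic quaternion subgroups contradict~$(*)$.

Finally let $T=\A_7$. Each of $A^{(1)}$ and $B^{(2)}$ lies in some $\AGL_1(7)$ or $\PSL_3(2)$. So $B^{(1)}$ is intransitive of order divisible by $15$. It contains a $3$-cycle: otherwise $A^{(1)}$ and $B^{(1)}$ would have conjugate Sylow $3$-subgroups of order $3$, and could not factorise $\Sy_7$. Hence its $5$-elements generate a natural subgroup $Q_1=\A_5$ or $\A_6$. Likewise those of $A^{(2)}$ generate a natural subgroup $Q_2$, and $(1\times Q_2)^g=Q_1\times1$. By~$(*)$, the induced isomorphism $Q_2\to Q_1$ takes no natural $\A_5$ to a natural $\A_5$. Therefore $Q_1\cong Q_2\cong\A_6$, and the extension of this isomorphism to $\Sy_6$ takes triple transpositions to transpositions.

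By symmetry we may assume that $A\not\le N$. Then $A^{(1)}$ lies in $\AGL_1(7)$ and contains a triple transposition $x$. As $1\times Q_2\le A$, some $(x,y)\in A$ has $y$ a triple transposition too. This element fixes a point of $\Omega$, since $x$ and $y$ are conjugate under $T$. So does $(x,y)^g=(x',y')\in B$, and hence $y'$ is conjugate to $x'$, which is a transposition. Now $B^{(2)}$ is transitive of degree $7$ and contains a transposition. So $B^{(2)}=\Sy_7$, a contradiction.
\end{proof}

\section{Almost simple stabilisers}\label{AS}

In this section $H$ is almost simple with socle $T$, and is primitive on $\Omega$. By~\cite[Lemma~5.2]{six}, the first two pairs in Lemma~\ref{homAS} do not occur, so $T$ is $\Sp_4(q)$ with $q\ge4$ even or $\POm_8^+(q)$. Put $S=\Soc(A)$ and $W=\N_{\Sy_n}(T)$, and fix $\omega\in\Omega$. Then $H=W\cap G$, and $W$ is the stabiliser in $\Aut(T)$ of the $T$-class of $T_\omega$. By Lemma~\ref{const}(a), $S$ and $S^g$ are not conjugate in $H$. We write $\phi$ for a generating field automorphism of $T$.

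\begin{lem}\label{odd}
If $S$ and $S^g$ are conjugate in $W$, and $\N_H(S)$ induces all of $\Aut(S)$, then each of $S$ and $S^g$ centralises an odd permutation of $\Omega$.
\end{lem}

\begin{proof}
Let $S^g=S^x$ with $x\in W$. Then $x\notin H$, so $G=\A_n$ and $gx^{-1}$ is an odd element of $\N_{\Sy_n}(S)$. Its product with a suitable element of $\N_H(S)$ centralises $S$. Conjugating by $g$ gives the statement for $S^g$.
\end{proof}

\begin{lem}\label{Sp}
We have $T\ne\Sp_4(q)$.
\end{lem}

\begin{proof}
Suppose that $T=\Sp_4(q)$. We use the list of maximal subgroups in~\cite[Table~8.14]{BHR}. There are two $T$-classes of subgroups isomorphic to $S$, represented by $\Sp_2(q^2)$ and $\Omega_4^-(q)$. They are interchanged by the elements of $\Aut(T)$ outside its index $2$ subgroup $T\langle\phi\rangle$. Hence $H=AB\le T\langle\phi\rangle$, and $S$ and $S^g$ represent the two classes. Up to $\Aut(T)$, the group $T_\omega$ is therefore the stabiliser of a $1$-space, $\Or_4^\pm(q)$, a subfield subgroup $\Sp_4(q_0)$, or $\mathrm{Sz}(q)$.

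In the first two cases, $\Omega$ is the set of $1$-spaces, or the set of quadratic forms of one type that polarise to the symplectic form $\beta$. The group $\Sp_2(q^2)$ is transitive on each of these sets, the forms being the traces of the corresponding forms over $\mathbb F_{q^2}$. The group $\Omega_4^-(q)$, with invariant form $Q$, is not. This is clear for $1$-spaces. The forms are the maps $Q+\beta(\cdot,e)^2$ with $e$ a vector, and each type occurs for $q/2\ge2$ values of the invariant $Q(e)$. This contradicts the conjugacy of $S$ and $S^g$ in $\Sy_n$.

In the last two cases the class of $T_\omega$ is unique, so $W=\Aut(T)$ and $H=T\langle\phi\rangle$. By Lemma~\ref{odd}, $\Omega_4^-(q)$ centralises an odd permutation. Its Sylow $2$-subgroups are elementary abelian of order $q^2$ and contain no transvections. By Lemma~\ref{sign}(a), $T_\omega$ has an elementary abelian subgroup of order $q^2/2$ without transvections. Elementary abelian $2$-subgroups of $\mathrm{Sz}(q)$ and $\Sp_4(q_0)$ have order at most $q$ and $q_0^3$ respectively, so $(q,q_0)=(4,2)$. But every elementary abelian subgroup of order $8$ in $\Sp_4(2)\cong\Sy_6$ contains a transvection.
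\end{proof}

From now on $T=\POm_8^+(q)$, with natural module $V$. We recall some facts from Kleidman~\cite{Kleidman}; see also~\cite[Table~8.50]{BHR}.

The subgroups of $T$ isomorphic to $\Omega_7(q)$ form one $\Aut(T)$-class. It splits into three \emph{families}, each consisting of $\gcd(2,q-1)$ classes of $T$. Let $\rho\colon\Aut(T)\to\Sy_3$ be the action on the families. The group $\ker\rho$ is transitive on each family, and the normaliser in $\ker\rho$ of each $\Omega_7(q)$ induces its full automorphism group. One family consists of the stabilisers of nonsingular $1$-spaces, which we call \emph{reducible}; the stabiliser of this family is $\mathrm{P\Gamma O}_8^+(q)$. The other two consist of \emph{spin} subgroups. For odd $q$ we have $\Out(T)=\Sy_4\times\langle\phi\rangle$, where $\phi$ fixes the six classes and $\Sy_4$ permutes them as it permutes $2$-subsets. Here $\mathrm{PO}_8^+(q)/T=\langle(1\,2),(3\,4)\rangle$, and the reducible classes correspond to $\{1,2\}$ and $\{3,4\}$.

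Since $\rho(A)$ and $\rho(B)$ have order at most $2$, so do $\rho(H)$ and $\rho(W)$. Thus no triality automorphism fixes the class of $T_\omega$. By Kleidman's classification, after applying an automorphism of $T$, one of the following holds:
\begin{enumerate}[{\rm(1)}]
\item $\Omega$ is the set of singular $1$-spaces;
\item $\Omega$ is the set of nondegenerate $2$-spaces of one type, or $q$ is even and $\Omega$ is the set of nonsingular $1$-spaces;
\item $q$ is odd and $\Omega$ is an isometry class of nondegenerate $1$-spaces or $3$-spaces;
\item $\Omega$ is the set of totally singular $3$-spaces;
\item $q$ is an odd prime and $T_\omega$ has type $\Or_1(q)\wr\Sy_8$;
\item $T_\omega$ has type $\Or_4^-(q)\wr\Sy_2$;
\item $q=q_0^2$ and $T_\omega$ is a subfield subgroup $\POm_8^-(q_0)$;
\item $(q,T_\omega)=(2,\A_9)$ or $(5,\A_{10})$, and $V$ is the fully deleted permutation module.
\end{enumerate}
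In each case $T_\omega$ is normalised by a reflection (a transvection if $q$ is even). So $|\rho(W)|=2$ and $W\le\mathrm{P\Gamma O}_8^+(q)$. In cases (1)--(3) the spin subgroups are transitive on $\Omega$ by~\cite[Table~4]{LPS1990}.

\begin{lem}\label{spin}
The groups $S$ and $S^g$ are both spin subgroups.
\end{lem}

\begin{proof}
Suppose that $S$ fixes a nonsingular $1$-space $\langle e\rangle$. If $S^g$ fixes one too, say $\langle e'\rangle$, then these spaces are fixed by $A$ and $B$ respectively. Some but not all $T$-images of $\langle e'\rangle$ lie in $e^\perp$, contrary to Lemma~\ref{const}. So $S^g$ is a spin subgroup.

In cases (1)--(3), some but not all members of $\Omega$ lie in $e^\perp$. Thus $S$ is intransitive while $S^g$ is transitive, a contradiction.

In case (4), the members of $\Omega$ inside $e^\perp$ form an $S$-orbit of length $\nu=(q+1)(q^2+1)(q^3+1)$. By triality, $S^g$ acts on $\Omega$ as a reducible $\Omega_7(q)$ acts on the pairs $U_1<U_4$, where $U_1$ is a $1$-space and $U_4$ runs over one $T$-orbit of totally singular $4$-spaces. That group is transitive on the $\nu$ spaces $U_4$, and the stabiliser of $U_4$ has orbits of lengths $q^2+q+1$ and $q^3$ on its $1$-spaces. So $S^g$ has no orbit of length $\nu$, a contradiction.

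In cases (5)--(8) we identify elements of $T$ of odd order with their lifts of odd order. Choose $x\in T_\omega$ of odd prime order $\ell$ as follows. In (5) and (8), take a $3$-cycle. In (6) and (7), put $q_1=q$ and $q_1=q_0$ respectively, and take $x$ in $\Omega_2^-(q_1)$ if $q$ is even, and unipotent in $\Omega_3(q_1)$ if $q$ is odd. Then $x$ is semisimple with eigenvalues $\mu,\mu^{-1},1^6$, or has Jordan form $J_3\oplus J_1^5$. In particular $x$ fixes vectors of every norm, so after changing $\omega$ we may assume that $x\in S$.

Up to an automorphism of $S$, the map $S\to S^g$ is a spin representation. Hence $x^g$ is semisimple with eigenvalues $\lambda$ and $\lambda^{-1}$ of order $\ell$, each of multiplicity $4$, or has Jordan form $J_2^4$. Its minimal polynomial is thus quadratic. Since $x^g$ fixes a point of $\Omega$, it has a $T$-conjugate $y$ in $T_\omega$.

In (5) and (8) this is impossible, as all elements of order $3$ in $T_\omega$ have cubic minimal polynomial. In (6) and (7), $y$ acts on an orthogonal space $U$ of minus type over $\mathbb F_{q_1}$, of dimension $4$ or $8$. If $q$ is odd, then $[U,y]=[U,y]^\perp$ is totally singular. If $q$ is even, then the minimal polynomial of $y$ is irreducible over $\mathbb F_{q_1}$, so $U$ is an orthogonal sum of an even number of anisotropic planes. Either way $U$ has plus type, a contradiction.

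Thus $S$ is a spin subgroup, and by symmetry so is $S^g$.
\end{proof}

\begin{lem}\label{O8}
We have $T\ne\POm_8^+(q)$.
\end{lem}

\begin{proof}
Suppose otherwise. The involution in $\rho(W)$ interchanges the two spin families, so Lemma~\ref{spin} gives $\rho(A)=\rho(B)=1$. Hence $H=W\cap\ker\rho$ and $G=\A_n$, and every reflection in $W$ is an odd permutation of $\Omega$. This excludes case (4), where $H_\omega$ would fix a totally singular $4$-space and would not be maximal in $H$.

\medskip\noindent\emph{Cases (1) and (2).}
Here $W=\mathrm{P\Gamma O}_8^+(q)$ and $H=\ker\rho$, so Lemma~\ref{odd} applies. As $S$ is transitive, it suffices to show that $S_\omega$ fixes only $\omega$, for then $\C_{\Sy_n}(S)=1$. For singular and nonsingular $1$-spaces, $S_\omega$ is a maximal parabolic subgroup and $\mathrm G_2(q)$ respectively, and so is maximal in $S$. For a $2$-space $U$, the group $S_\omega$ contains a subgroup $\SL_3(q)$ or $\SU_3(q)$ of $\mathrm G_2(q)$ whose composition factors on $U^\perp$ have dimension at least $3$. It therefore fixes no other $2$-space.

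\medskip\noindent\emph{Case (3), and case (5) with $q\equiv\pm3\pmod8$.}
Here $W$ contains reflections of both spinor norms, but no similarity with nonsquare multiplier. So $W=\mathrm{PO}_8^+(q)\langle\phi\rangle$ and $H/T=\langle(1\,2)(3\,4)\rangle\times\langle\phi\rangle$. Since $(1\,2)(3\,4)$ fixes no spin class, $A$ and $B$ lie in $T\langle\phi\rangle<H$, a contradiction.

\medskip\noindent\emph{The remaining cases.}
Let $\tau\in W$ be a reflection, and let $C\cong\Omega_7(q)$ be the reducible subgroup centralising it. We show that $\tau$ is even on $\Omega$. For even $q$ we have $|C|_2=q^9$. For odd $q$ put $b=(q^2-1)_2$, so that $|C|_2=b^3$ and $|T|_2=b^4$.

By Lemma~\ref{sign}(a), $\tau$ is even if $|C|_2>2|T_\omega|_2$. This covers case (8), where $|C|_2=2^9$ and $|T_\omega|_2\le2^7$. It covers case (7), where $|T_\omega|_2$ is $q^6$ for even $q$ and $b^3/4$ for odd $q$. It also covers case (6) with $q$ even, where $|T_\omega|_2=4q^4$.

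In the last two cases we show that $n$ and the number of fixed points of $\tau$ are both divisible by $4$. In case (6) with $q$ odd, $n=q^8(q^2-1)(q^6-1)/4$. The fixed points of $\tau$ correspond to the $4$-spaces of minus type in its fixed hyperplane, of which there are $q^6(q^6-1)/2$.

In case (5) with $q\equiv\pm1\pmod8$, we have $b\ge16$ and $T_\omega=2^6.\Sy_8$, so $n_2=b^4/2^{13}\ge8$. A reflection in $\Or_1(q)\wr\Sy_8$ has $8$ or $56$ conjugates under $T_\omega$, so its centraliser in $T_\omega$ has $2$-part $2^{10}$. Each $C$-orbit on the fixed points of $\tau$ therefore has length divisible by $b^3/2^{10}$, and hence by $4$.
\end{proof}

\section{Groups of Lie type}\label{Lie}

In this section Hypothesis~\ref{hyp} holds with $G$ simple, and $\Gamma$ need not be $G$-vertex-primitive. The first lemma is a linear analogue of the last assertion of Lemma~\ref{basic}.

\begin{lem}\label{span}
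If a $G$-module $V$ of dimension $D$ has a subspace that is invariant under $H$ but not under $G$, then $s<D^2$.
\end{lem}

\begin{proof}
For an $i$-arc $\alpha$ with $0\le i\le s$, let $\cA(\alpha)$ be the linear span of the image of $G_\alpha$ in $\mathrm{End}(V)$. Its dimension $a_i$ depends only on $i$, and $D^2\ge a_0\ge\cdots\ge a_s\ge1$. Suppose that $s\ge D^2$. Then $a_i=a_{i+1}$ for some $i<s$, so the initial and terminal $i$-arcs of any $(i+1)$-arc have the same span.

A finite connected vertex-transitive digraph is strongly connected, so any two $i$-arcs lie on a common directed walk. Hence $\cA(\alpha)$ is one and the same algebra $\cA$ for all $i$-arcs $\alpha$. The groups $G_\alpha$ are nontrivial, as $i<s$ and $d\ge2$, so together they generate the simple group $G$. Thus $\cA$ contains the image of $G$. But taking $\alpha$ to start at $v$ shows that $\cA$ preserves every $H$-invariant subspace, a contradiction.
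\end{proof}

The next proof uses Chevalley's device of passing from subspaces to lines in an exterior algebra.

\begin{lem}\label{rank}
If $G\le\GL_D(F)$ for some field $F$, then $s$ is bounded by a function of $D$.
\end{lem}

\begin{proof}
By Lemma~\ref{homAS} we may assume that $H$ is not almost simple. If $H$ has an abelian minimal normal subgroup, call it $X_1$ and put $k=1$. Otherwise let $X_1,\dots,X_k$ be the simple factors of $\Soc(H)$, where $k\ge2$. In that case $X_{j+1}$ is nonabelian and centralises $X_1\cdots X_j$, so the linear spans of the groups $X_1\cdots X_j$ increase strictly. Hence $k\le D^2$.

Let $E$ be the algebra of $D\times D$ matrices, with $G$ acting by conjugation. Let $\cA_i$ be the span of $X_i$, and let $z_i\in\bigwedge E$ be the exterior product of a basis of $\cA_i$. Then $H$ fixes the line spanned by $z_1\cdots z_k$ in the $k$th symmetric power of $\bigwedge E$. The dimension of this module is bounded in terms of $D$. By Lemma~\ref{span}, it remains to show that $G$ does not fix the line.

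If it did, then unique factorisation in the symmetric algebra would show that $G$ permutes the $\cA_i$. The nontrivial subgroups $G\cap\cA_i$ would then generate $G$. If $k=1$, this makes $G$ abelian. If $k\ge2$, these subgroups commute with one another, so each is normal and equal to $G$, and again $G$ is abelian. This is a contradiction.
\end{proof}

For groups of large rank we use the fact that $d^s$ divides $|H|$. Let $c_0$ be as in Lemma~\ref{c0}.

\begin{lem}\label{comp}
Let $N\trianglelefteq H$ be a central product of $\kappa$ quasisimple components, each with central quotient a simple group $T$ of Lie type. Put $C=\C_H(N)$, and suppose that
\begin{enumerate}[{\rm(i)}]
\item $|C|_r\le|T|_r^{c\kappa}$ for all $r\in\Pi(T)$;
\item $C$ has no section isomorphic to $T$;
\item for one of $A$ and $B$, every orbit on the components has length at least $\kappa/2$.
\end{enumerate}
Then $s<2c_0(c+3)$.
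\end{lem}

\begin{proof}
Suppose not, and let (iii) hold for $A$. The order of $H$ divides $|C||\Aut(T)|^\kappa\kappa!$. So for $r\in\Pi(T)$, Lemma~\ref{simple}(a) gives $d_r^s\le|T|_r^{(c+3)\kappa}$, whence
\begin{equation}\label{small}
d_r\le|T|_r^{\kappa/(2c_0)}.
\end{equation}
The image $Y$ of $A\cap N$ in $N/Z(N)=T^\kappa$ has index dividing $d$. Let $X$ be the projection of $Y$ to a factor lying in an $A$-orbit of length $j$. Then $|T:X|^j$ divides $d$, so $|T:X|^{c_0}$ divides $|T|$ by~\eqref{small}, and $X=T$. By Scott's Lemma, $Y$ is a product of diagonal subgroups. If $Y\ne T^\kappa$, then at least $\kappa/2$ factors lie in diagonals of length at least $2$. The index of $Y$ is then $|T|^e$ with $e\ge\kappa/4$, contrary to~\eqref{small}. As $N$ is perfect, it follows that $N\le A$, and so $N^g\le H$.

Let $\ell_1,\dots,\ell_m$ be the orbit lengths of $N^g$ on the components of $N$. Consider a component of $N^g$ that acts trivially on this set. It lies in $N$, by (ii) and the solubility of $\Out(T)$, and its support in $T^\kappa$ is a union of $N^g$-orbits. Distinct such components have disjoint supports, so there are at most $m$ of them. On the other hand, if $j$ components of $N^g$ act nontrivially on the $i$th orbit, then $|T|^j$ divides $\ell_i!$. Using a prime $r\ge5$ in $\Pi(T)$ we get $j\le(\ell_i-1)/4$. Therefore
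\[
\sum_{i=1}^m\ell_i=\kappa\le\sum_{i=1}^m\Bigl(1+\frac{\ell_i-1}4\Bigr).
\]
So every $\ell_i$ is $1$ and $N^g=N$, contrary to Lemma~\ref{basic}.
\end{proof}

For Aschbacher's classes $\cC_i$, and the structure of their members, we follow~\cite[Chapter~4]{KL}.

\begin{lem}\label{large}
Let $G$ be a simple unitary or orthogonal group whose natural module $V$ has dimension $n\ge100$. Suppose that $H$ lies in one of $\cC_1,\dots,\cC_7$ and is not of type $\Or_2^+(2)\wr\Sy_{n/2}$. Then $s$ is bounded by an absolute constant.
\end{lem}

\begin{proof}
Write $I_m$ for the isometry group of an $m$-dimensional classical space. By Lemma~\ref{homAS} we may assume that $H$ is not almost simple. This removes $\cC_5$ and the type $\Sp_{n-2}(q)$. Six cases remain.

\medskip\noindent\emph{Case 1: $H$ stabilises a totally singular subspace.}
Regard $u$, $v$ and $w$ as such subspaces. The subspaces $v\cap u$ and $v\cap w$ have equal dimension, as do $v\cap u^\perp$ and $v\cap w^\perp$. Since $H$ is transitive on the subspaces of $v$ of each dimension, Lemma~\ref{const}(a) gives $v\cap w=0$ and $v\cap w^\perp\in\{0,v\}$. If $v\le w^\perp$, then $v+w$ is totally singular, and an element of its stabiliser interchanges $v$ and $w$. Otherwise $u$ and $w$ are both opposite to $v$ and lie in one $H$-orbit. Both conclusions contradict the antisymmetry of $\to$.

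\medskip\noindent\emph{Case 2: $H$ has type $I_a\perp I_b$ in $\cC_1$ or $I_a\otimes I_b$ in $\cC_4$, with $a\le b$.}
Here $b\ge10$. If $a=b$, then the two spaces are orthogonal of opposite signs, and we take $I_b$ to be of minus type. Let $N$ be the component of $H$ arising from $I_b$, with central quotient $T$. Then $|\C_H(N)|$ divides $(q+1)|I_a|$, and $(q+1)|I_b|$ divides $|T|^5$. If $a<b$, then $|I_a|$ divides $|I_b|$ and $I_a$ has no section $T$. So Lemma~\ref{comp} applies with $\kappa=1$ and $c=5$.

Let $a=b=2l$. A primitive prime divisor of $q^{2l}-1$ gives condition (ii), and $|I_a|$ divides $(q^l-1)|I_b|$. So we can take $c=7$, provided that $(q^l-1)_r\le|T|_r^2$ for $r\in\Pi(T)$. For even $l$ this holds because $q^l-1$ divides $|T|$. For odd $l$, let $r\in\Pi(T)$ divide $q^l-1$, and write $l=ej$ with $e$ the order of $q$ modulo $r$. Then $j>1$, as $r$ divides $|T|$. Now $(q^l-1)_r=(q^e-1)_r\,j_r\le(q^e-1)_r^j$, while $(q^e-1)^{j-1}$ divides $|T|$, as required.

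\medskip\noindent\emph{Case 3: $H$ lies in $\cC_2$, $\cC_3$ or $\cC_7$, and its classical factors are insoluble.}
The types are $I_m\wr\Sy_k$ (on a direct sum or a tensor product), $\GL_{n/2}.2$, $\Or_{n/2}(q)^2$, and $I_m$ over an extension field. Let $N$ be generated by the perfect residuals of the classical factors. Each factor contributes one component, or two if it has type $\Or_4^+$, and all $\kappa$ components have the same central quotient $T$. The group $\C_H(N)$ consists of scalars on the summands, or over the extension field, so it is abelian of order dividing $|T|^\kappa$. Either $\kappa\le2$, or $H$ induces at least $\A_k$ on $k\ge3$ classical factors, and Lemma~\ref{fact}(a) gives condition (iii). So Lemma~\ref{comp} applies with $c=1$.

\medskip\noindent\emph{Case 4: $H$ has type $\GU_1(q^n)$ in $\cC_3$.}
For a primitive prime divisor $r$ of $q^{2n}-1$, the group $H$ has a unique subgroup of order $r$. It lies in $A$ and $B$, and so is normalised by $g$, contrary to Lemma~\ref{basic}.

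\medskip\noindent\emph{Case 5: $H$ lies in $\cC_6$.}
Here $n=r^m$, and $H$ has an elementary abelian normal subgroup $E$ of order $r^{2m}$ on which the perfect residual $H^{(\infty)}$ is irreducible. The group $H^{(\infty)}/E$ is quasisimple with central quotient $T=\PSp_{2m}(r)$ or $\Omega_{2m}^+(2)$, and $|H|/|T|$ divides $2|E|$. So $|H|$ divides $|T|^4$.

Suppose that $s\ge8c_0$, so that $(d^2)^{c_0}$ divides $|T|$. The stabiliser of a $2$-arc starting with $v\to w$ has index $d^2$ in $H$, so it covers the section $T$ by Lemma~\ref{c0}. Hence $H^{(\infty)}\le BE$ and $d^2\le2|E|$. Then $d<|E|$, so $B\cap E\ne1$, and irreducibility gives $E\le B$. Thus $H^{(\infty)}\le B$. Its conjugate by $g^{-1}$ is a perfect subgroup of $H$, so $g$ normalises $H^{(\infty)}$, a contradiction.

\medskip\noindent\emph{Case 6: $H$ has type $R\wr\Sy_k$ in $\cC_2$, with $R=I_m$ soluble.}
Then $R$ is one of
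\[
\GU_1(q),\ \GU_2(2),\ \GU_2(3),\ \GU_3(2),\ \Or_1(q),\ \Or_2^\pm(q),\ \Or_3(3),\ \Or_4^+(2),\ \Or_4^+(3),
\]
and $R\ne\Or_2^+(2)$. So $m\le4$ and $k\ge25$. In each case $R$ has a cyclic subgroup $C\ne1$ that is semiregular on nonzero vectors and satisfies $|R|\le|C|^{11}$. We take the scalars for unitary groups, a group of order $q\mp1$ for $\Or_2^\pm(q)$, one of order $3$ for $\Or_4^+(2)$, and $\{\pm1\}$ otherwise.

Replace $G$, $H$, $A$ and $B$ by their preimages in $\SU(V)$ or $\Omega(V)$. Regard $u$ and $v$ as decompositions $\{U_1,\dots,U_k\}$ and $\{V_1,\dots,V_k\}$ of $V$. By Lemma~\ref{fact}(b), both $A$ and $B$ induce at least $\A_k$ on $v$. As $B=A^g$, the group $A$ also induces at least $\A_k$ on $u$. The kernel of $A$ on either decomposition is thus its soluble radical. We may therefore number the summands so that $U_1$ and $V_1$ have the same stabiliser in $A$. Since $u\ne v$ we have $U_1\ne V_1$. So $U_1$ projects nontrivially to some $V_j$ with $j>1$, and hence to all of them.

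Let $Z=A\cap C^k$, where $C^k$ acts on $V_1\oplus\cdots\oplus V_k$, and let $Z_j$ be the kernel of $Z$ on $V_j$. By semiregularity, $Z_j$ is also the kernel on each composition factor of $V_j$. Now $Z$ fixes $U_1$, and for $j>1$ the $Z$-modules $U_1$ and $V_j$ share a composition factor. As $\dim U_1\le4$, there are at most five distinct groups $Z_j$, and so $|Z|\le|C|^5$. The quotient of the isometry group of $V$ by $G$ is abelian and $2$-generated, so $|C^k\cap H|\ge|C|^{k-2}$. Therefore $d\ge|C|^{k-7}$.

On the other hand, $d$ divides $2|R|^k$ and $d^s$ divides $|R|^kk!$. Since $(k!)_r\le r^k$ for each prime $r$ dividing $2|R|$, we get $d^s\le(2|R|^2)^k\le|C|^{23k}$. Hence $s\le23k/(k-7)<32$.
\end{proof}

\section{Proofs of the main theorems}\label{end}

Note that a vertex-primitive digraph is connected.

\begin{proof}[Proof of Theorem~$\ref{main}$]
Suppose that $s\ge2$. By~\cite{YFX}, $\Gamma$ has at least $30758154560$ vertices. This exceeds $13!$, so $n\ge14$, as observed in~\cite{six}. Thus Hypothesis~\ref{alt} holds. By Lemmas~\ref{prim}, \ref{affine} and~\ref{nodiag}, $H$ is almost simple and primitive on $\Omega$. Its socle is then $\Sp_4(q)$ or $\POm_8^+(q)$, and these are excluded by Lemmas~\ref{Sp} and~\ref{O8}.
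\end{proof}

\begin{proof}[Proof of Theorem~$\ref{absolute}$]
By~\cite[Corollary~1.6]{GX}, it suffices to bound $s$ when $\Gamma$ is $G$-vertex-primitive and $(G,s)$-arc-transitive with $G$ almost simple. Let $L=\Soc(G)$, and assume that $s\ge3$. Then $L$ is not alternating, by Theorem~\ref{main}, and is neither linear nor symplectic, by~\cite{GLX} and~\cite{CGP2}. Also $G_v$ is not almost simple, by Lemma~\ref{homAS}. Being a vertex-transitive normal subgroup, $L$ is transitive on $(s-1)$-arcs~\cite[Corollary~2.11]{GX}. So the results of Section~\ref{Lie} apply to $L$, with $s-1$ in place of $s$.

The sporadic groups, the exceptional groups of Lie type and the classical groups of dimension less than $100$ all have faithful linear representations of bounded degree. For these, Lemma~\ref{rank} bounds $s$.

By the classification of finite simple groups, we are left with $L$ unitary or orthogonal of dimension $n\ge100$. Aschbacher's theorem~\cite[Theorem~1.2.1]{KL} places $G_v$, and with it $L_v$, in one of $\cC_1,\dots,\cC_7$, the class $\cC_8$ being empty for these groups. A subgroup of type $\Or_2^+(2)\wr\Sy_{n/2}$ fixes the span of the nonsingular vectors of its summands. The singular vectors of this span form a subspace, so such a subgroup lies properly in a parabolic subgroup and is not maximal. Lemma~\ref{large} therefore applies and completes the proof.
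\end{proof}

\end{document}
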